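\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Maximum Capacity of Symmetric Log-Concave Noise Channels\\Under Average Input Power Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shannon showed that, for a given noise variance and average input power, Gaussian noise gives the smallest capacity. Madiman, Nayar and Tkocz asked which symmetric log-concave noise gives the largest. Zhang recently computed the capacity for their candidate, the uniform distribution, and left the question open. We answer it: at every signal-to-noise ratio $\mathsf{snr}$, uniform noise is the unique maximizer. Zhang's formula is therefore the sharp upper bound for the whole class. We also bound from below the capacity lost by any other noise in the class, and show that the capacity is always less than $\frac{\pi}{6}\sqrt{\mathsf{snr}}$ nats, where $\pi/6$ is optimal. The main step bounds mutual information by cumulative residual entropies, whose subadditivity reduces the problem at low signal-to-noise ratio to truncated exponential distributions.
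\end{abstract}

\section{Introduction}

Consider the channel $Y=X+Z$, where the real input $X$ is independent of the noise $Z$. By Shannon's coding theorem \cite{Shannon}, its capacity under an average input power constraint $P>0$ is
\begin{equation}\label{eq:cap}
C(P,Z)=\sup_{\E X^2\le P} I(X;X+Z)=\sup_{\E X^2\le P} h(X+Z)-h(Z).
\end{equation}
When $\Var Z$ is fixed, this quantity is smallest for Gaussian noise. It has no finite upper bound, since $h(Z)$ can be arbitrarily negative. Madiman, Nayar and Tkocz \cite{MNT} showed that it is bounded over symmetric log-concave noises. They proved that in this class the uniform distribution has the least entropy for a given variance. Together with the bound of Shannon and Ihara \cite{Shannon,Ihara}, this gives
\begin{equation}\label{eq:MNT}
C(P,Z)\le \frac12\log\Big(1+\frac{P}{\Var Z}\Big)+\frac12\log\frac{\pi e}{6}.
\end{equation}
Melbourne, Nayar and Roberto \cite{MNR} obtained the analogous results without symmetry. The bound \eqref{eq:MNT} is sharp only in the limit $P\to\infty$, and it does not tend to zero with $P$. Which symmetric log-concave noise maximizes the capacity itself is Question~1 of \cite{MNT}.

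Until recently the capacity was unknown even for uniform noise, although that channel had been studied under amplitude and cost constraints (see \cite{Stapmanns} and its references). Zhang \cite{Zhang} determined it, using the fact that the output is uniform modulo the length of the noise interval. He also restated the question of \cite{MNT} as an open problem. We know of no previous solution at any finite signal-to-noise ratio.

In this paper we extend the converse part of Zhang's theorem from uniform noise to every symmetric log-concave noise of the same variance, which answers the question. For a general noise the output is no longer uniform modulo a lattice, and two arguments take the place of this property. At high signal-to-noise ratio, we show that the excess entropy of the noise outweighs what the output can gain from being non-uniform. At low signal-to-noise ratio, we bound the mutual information by separate contributions from the rising and the falling side of the noise density. Each contribution is a difference of cumulative residual entropies. It is jointly convex in the input and in the widths of the level sets of the density, so it suffices to treat a one-parameter family of noises.

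\section{Main results}

\paragraph{Notation.}
Logarithms are natural, $h$ is differential entropy, and $I$ is mutual information. We write $x_\pm=\max\{\pm x,0\}$, $x\vee y=\max\{x,y\}$ and $x\wedge y=\min\{x,y\}$. Decimal constants are exact. The noise $Z$ has an even log-concave density $f$, and we put
\begin{equation}\label{eq:params}
\zeta=\sqrt{P/\Var Z},\qquad \gamma=h(Z)+\log f(0).
\end{equation}
Thus $\zeta^2$ is the signal-to-noise ratio. The scale-invariant number $\gamma$ measures how far $Z$ is from being uniform. By Lemma~\ref{lem:profile} it lies in $[0,1]$, and it vanishes exactly when $Z$ is uniform on an interval.

We use the following result of Zhang \cite{Zhang}, stated for noise uniform on $[-\frac12,\frac12)$. For $\lambda>0$ let
\[
\Theta_\lambda(y)=\sum_{k\in\mathbb Z}e^{-\lambda(y+k)^2},\qquad
\Phi(\lambda)=\frac{\lambda}{12}+\int_{-1/2}^{1/2}\log\Theta_\lambda(y)\dd y .
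\]
Then $-\Phi'$ decreases continuously and strictly from $\infty$ to $0$. If $\lambda_\zeta$ solves $-\Phi'(\lambda_\zeta)=\zeta^2/12$, the capacity of the uniform noise channel at signal-to-noise ratio $\zeta^2$ is
\begin{equation}\label{eq:c}
c(\zeta)=\frac{\lambda_\zeta\zeta^2}{12}+\Phi(\lambda_\zeta),
\end{equation}
and the optimal output density is $e^{-\lambda_\zeta y^2}/\Theta_{\lambda_\zeta}(y)$. Finally, define
\[
D(\lambda)=-\sum_{n\ge1}\log\big(1-e^{-2n\lambda}\big)>0 .
\]

\begin{theorem}\label{thm:main}
Let $Z$ have an even log-concave density, let $P>0$, and let $\zeta,\gamma$ be as in \eqref{eq:params}.
\begin{enumerate}
\item\label{it:max} We have $C(P,Z)\le c(\zeta)$, with equality if and only if $Z$ is uniform on an interval.
\item\label{it:stab} More precisely,
\[
C(P,Z)\le c(\zeta)-10^{-3}\,\gamma\,\min\{1,\zeta\}.
\]
\item\label{it:form} The maximum capacity can be written as
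\[
c(\zeta)=\min_{\lambda>0}\Big\{\frac{\lambda\zeta^2}{12}+\frac{\pi^2}{12\lambda}-D(\lambda)\Big\}.
\]
It is strictly less than both $\frac\pi6\zeta$ and the right side of \eqref{eq:MNT}, and $c(\zeta)=\frac\pi6\zeta-(1+o(1))e^{-2\pi/\zeta}$ as $\zeta\downarrow0$. In particular
\[
C(P,Z)<\frac{\pi}{6}\sqrt{\frac{P}{\Var Z}},
\]
and $\pi/6$ cannot be replaced by a smaller constant.
\end{enumerate}
\end{theorem}

For example, at $\zeta^2=0.01$ the bound \eqref{eq:MNT} is about $0.181$ nats, while the true maximum is about $0.052$ nats. Letting $P\to\infty$ in Item~\ref{it:max} recovers the inequality $h(Z)\ge\frac12\log(12\Var Z)$ of \cite{MNT}, which our proof does not use. Item~\ref{it:stab} is a stability statement: the total variation distance from $Z$ to the centered uniform distribution of height $f(0)$ is at most $\gamma$. (This distance is the number $a$ in the proof of Lemma~\ref{lem:moments}.) We have not optimized the constant $10^{-3}$.

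\section{Discussion}

Theorem~\ref{thm:main} and Shannon's lower bound give
\[
\tfrac12\log(1+\zeta^2)\le C(P,Z)\le c(\zeta)
\]
for symmetric log-concave noise, and both bounds are attained for every $\zeta$. Symmetry is needed for the upper bound. A centered exponential variable of unit variance has entropy $1<\frac12\log12$, so it gives a larger capacity than uniform noise when $P$ is large. In view of \cite{MNR}, it is natural to ask whether exponential noise is the maximizer among all log-concave noises for every $P$.

Our proof compares capacities, and does not compare the two channels input by input. We leave open whether $I(X;X+Z)\le I(X;X+U)$ for every $X$, where $Z$ is symmetric and log-concave and $U$ is uniform with the same variance. This would extend the upper bound to arbitrary input constraints.

\section{Proofs}

The two regimes of the proof meet at
\[
\zeta_0=\sqrt{0.29},\qquad 0.5385<\zeta_0<0.5386 .
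\]
Lemmas~\ref{lem:c} and \ref{lem:profile} are used in both. Lemmas~\ref{lem:moments}--\ref{lem:high} treat $\zeta\ge\zeta_0$, and Lemmas~\ref{lem:edge}--\ref{lem:low} treat $\zeta\le\zeta_0$.

We begin by evaluating the integral in Zhang's formula and deriving the estimates on $c$ that we need.

\begin{lemma}\label{lem:c}
The following hold.
\begin{enumerate}
\item\label{it:c1} $\displaystyle \Phi(\lambda)=\frac{\pi^2}{12\lambda}-D(\lambda)=\frac{\lambda}{12}+\frac12\log\frac\pi\lambda-D\Big(\frac{\pi^2}{\lambda}\Big)$, and
\begin{equation}\label{eq:fourier}
\log\Theta_\lambda(y)=\Phi(\lambda)-\frac\lambda{12}+\sum_{m\ge1}\frac{(-1)^{m-1}\cos(2\pi my)}{m\sinh(\pi^2m/\lambda)} .
\end{equation}
\item\label{it:c2} For all $\zeta>0$, we have $\lambda_\zeta\le\pi/\zeta$ and $c(\zeta)-\zeta c'(\zeta)\ge0$.
\item\label{it:c3} For $\zeta\le\zeta_0$, we have $c(\zeta)\ge0.5235\,\zeta$ and $c(\zeta)-\zeta c'(\zeta)\le 2\cdot10^{-4}\zeta$.
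\item\label{it:c4} For $\zeta\ge\zeta_0$, we have $\frac12\log\big(\pi e(1+\zeta^2)/6\big)\le c(\zeta)+0.022$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jacobi's triple product identity states that, for $|q|<1$ and $w\ne0$,
\[
\sum_{k\in\mathbb Z}q^{k^2}w^k=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}w)(1+q^{2n-1}/w).
\]
For $q=e^{-\lambda}$ and $w=e^{-2\lambda y}$ the left side is $e^{\lambda y^2}\Theta_\lambda(y)$. Taking logarithms and integrating over $|y|\le\frac12$ gives
\[
\Phi(\lambda)=-D(\lambda)+\int_0^\infty\log(1+e^{-\lambda u})\dd u=\frac{\pi^2}{12\lambda}-D(\lambda).
\]
For $q=e^{-\pi^2/\lambda}$ and $w=e^{2\pi iy}$ the left side is $\sqrt{\lambda/\pi}\,\Theta_\lambda(y)$, by Poisson summation. Expand the logarithms of the last two factors and use $2\sum_{n\ge1}q^{(2n-1)m}=1/\sinh(\pi^2m/\lambda)$. This gives the rest of Item~\ref{it:c1}.

Write $\lambda=\lambda_\zeta$. Since $D'<0$, its defining equation reads
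\begin{equation}\label{eq:lambda}
\zeta^2\lambda^2=\pi^2-12\lambda^2|D'(\lambda)|,
\end{equation}
so $\lambda\le\pi/\zeta$. As $\Phi$ is strictly convex, $\lambda_\zeta$ is the unique minimizer in
\begin{equation}\label{eq:min}
c(\zeta)=\min_{u>0}\{u\zeta^2/12+\Phi(u)\}.
\end{equation}
Hence $c'(\zeta)=\lambda\zeta/6$, and
\begin{equation}\label{eq:cc}
c(\zeta)-\zeta c'(\zeta)=\Phi(\lambda)+\lambda\Phi'(\lambda)=-\big(\lambda D(\lambda)\big)'\le\lambda|D'(\lambda)| .
\end{equation}
The function $\lambda D(\lambda)=\sum_{k\ge1}\lambda/(k(e^{2k\lambda}-1))$ is decreasing, which proves Item~\ref{it:c2}.

We have $2D(u)\le|D'(u)|\le2e^{-2u}/(1-e^{-2u})^3$ and $e^{-11.6}<9.2\cdot10^{-6}$. Thus $u^2|D'(u)|\le6.2\cdot10^{-4}$ for $u\ge5.8$, and in particular $-12\Phi'(5.8)>0.29$. So if $\zeta\le\zeta_0$, then $\lambda\ge5.8$, and \eqref{eq:lambda} gives $\zeta\lambda\ge3.14$. It follows that $\lambda|D'(\lambda)|\le2\cdot10^{-4}\zeta$ and $D(\lambda)\le2\cdot10^{-5}\zeta$. Item~\ref{it:c3} now follows from \eqref{eq:cc} and from the bound
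\begin{equation}\label{eq:clow}
c(\zeta)\ge\frac\pi6\zeta-D(\lambda_\zeta),
\end{equation}
which is the AM--GM inequality applied to \eqref{eq:c}.

The second formula for $\Phi$ gives $(1+\zeta^2)/12=\frac1{12}-\Phi'(\lambda)\ge1/(2\lambda)$, that is, $c'(\zeta)\ge\zeta/(1+\zeta^2)$. So it suffices to check Item~\ref{it:c4} at $\zeta_0$. There the left side is less than $0.3039$, and $c(\zeta_0)>0.2819$ by Item~\ref{it:c3}.
\end{proof}

Next we describe the noise by the widths of the level sets of its density. Multiplying $X$ and $Z$ by the same constant changes neither $\zeta$, nor $\gamma$, nor the mutual information. From now on we therefore assume $f(0)=1$, so that $\gamma=h(Z)$, and we put
\[
L=\sqrt{12\Var Z}.
\]
Let $T$ be a standard exponential variable. Call $r:[0,\infty)\to[0,\infty)$ a \emph{profile} if it is continuous, nondecreasing and concave, and $\E r(T)=1$. Inside expectations we abbreviate $r(T)$ to $r$. For $b\in(0,\infty)$, let $W_b$ have the law of $T$ conditioned on $T\le b$, and put
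\[
q_b=1-e^{-b},\qquad r_b(t)=\frac{t\wedge b}{q_b},\qquad
m_b=\E W_b=1-\frac{b}{e^b-1},\qquad M_b=\E W_b^2=2-\frac{b(b+2)}{e^b-1}.
\]
At the endpoints put $q_0=m_0=0$, $r_0\equiv1$, and $q_\infty=m_\infty=1$, $M_\infty=2$, $r_\infty(t)=t$. The map $b\mapsto m_b$ is continuous and strictly increasing. Integration by parts shows that $r_b$ is a profile and that, for $b>0$,
\begin{equation}\label{eq:rb}
\E[(T-1)r_b]=m_b,\qquad \E r_b^2=\frac{2m_b}{q_b},\qquad \E r_b^3=\frac{3M_b}{q_b^2}.
\end{equation}
These profiles correspond to truncated two-sided exponential densities. Such densities, with a flat top added, also arise in the localization argument of \cite{MNT}.

\begin{lemma}\label{lem:profile}
Let $r(t)$ be the length of $\{f\ge e^{-t}\}$ for $t>0$, and let $r(0)=r(0+)$.
\begin{enumerate}
\item The function $r$ is a profile, $f(z)=\Prob(r(T)>2|z|)$ for almost every $z$, and
\[
\gamma=\E[(T-1)r],\qquad L^2=\E r^3\ge1 .
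\]
\item Every profile has the form $r=\int r_b\,\mu(\mathrm db)$ for a probability measure $\mu$ on $[0,\infty]$. Then $\E[(T-1)r]=\int m_b\,\mu(\mathrm db)$. This lies in $[0,1]$, and it vanishes only for $r\equiv1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r$ is concave because $-\log f$ is convex. The formula for $f$ is the layer cake formula. Integrating it against $1$ and $z^2$ gives $\E r=1$ and $\E r^3=12\Var Z$. The formula for $\gamma$ follows by integrating $-f\log f=\int_{-\log f}^\infty(t-1)e^{-t}\dd t$ over $z$. For the second item, write
\[
r(t)=r(0)+r'(\infty)\,t+\int_{(0,\infty)}(t\wedge b)\,(-r'')(\mathrm db).
\]
This is a nonnegative combination of the $r_b$, and its total weight is $\E r=1$.
\end{proof}

For the high signal-to-noise regime we need a quantitative form of the entropy--variance inequality of \cite{MNT}. It comes from the following moment bounds. The first part of the proof counts sign changes, a classical method for log-concave functions; see \cite{KPB,MNT}.

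\begin{lemma}\label{lem:moments}
Let $r$ be a profile, $\gamma=\E[(T-1)r]$ and $v=\E r^2-1$. Then
\begin{align}
v&\le(2\gamma+\gamma^2)/3,\label{eq:v}\\
\E r^3&\le1+1.5v+0.5\gamma+1.15\gamma^2+2.7\gamma^3.\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
If $\gamma\in\{0,1\}$, then $r\in\{r_0,r_\infty\}$ and both claims are immediate. Otherwise choose $b\in(0,\infty)$ with $m_b=\gamma$. The difference $r-r_b$ is then orthogonal to $1$ and $T$. It is nonnegative at $0$, concave on $[0,b]$, and nondecreasing on $[b,\infty)$. So unless $r=r_b$, the set where it is negative is an interval with endpoints $t_1<t_2$. Orthogonality to $T-t_1$ forces $t_2<\infty$. Let $\ell$ be the affine function that agrees with the concave function $r+r_b$ at $t_1$ and $t_2$. Then
\[
\E r^2-\E r_b^2=\E[(r-r_b)(r+r_b-\ell)]\le0 .
\]
It remains to check $2m_b/q_b\le1+(2m_b+m_b^2)/3$. This rearranges to $(6-2b)(e^b-1)\le6b+b^2$, which holds because the left side equals $6b+b^2+\sum_{k\ge3}(6-2k)b^k/k!$. This proves \eqref{eq:v}.

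We also need the known inequality $\E r^3\le\frac32(\E r^2)^2$ for profiles (compare \cite{KPB}). To see it, note that $G(x)=\Prob(r(T)>x)$ is log-concave on $[0,\infty)$. Let $G_0$ be the multiple of a decaying exponential that has the same integrals against $1$ and $x$. Unless $G=G_0$ almost everywhere, the set $\{G>G_0\}$ is an interval, whose endpoints $x_1,x_2$ are finite as above. Then $\int x^2(G-G_0)=\int(x-x_1)(x-x_2)(G-G_0)\le0$, which is the inequality. Since \eqref{eq:v} implies $\E r^2\le1+\gamma=\E[Tr]$, every positive multiple $s$ of a profile satisfies
\begin{equation}\label{eq:s}
\E s^2\le\E s\;\E[Ts],\qquad \E s^3\le\tfrac32\,\E s\,(\E[Ts])^2 .
\end{equation}

We turn to \eqref{eq:r3}. Put $\rho=r-1$. It has a unique zero $t_0>0$, and $t_0\le1$ because $r(1)\ge\E r$ by Jensen's inequality. Define $a,A,\alpha$ by
\[
a=\E\rho_+=\E\rho_-,\qquad Aa=\E[(T-t_0)\rho_+],\qquad \alpha=\E[(t_0-T)\rho_-].
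\]
Then $\gamma=Aa+\alpha$. The function $s(t)=\rho(t_0+t)$ is a multiple of a profile, with $\E s=e^{t_0}a$ and $\E[Ts]=e^{t_0}Aa$. In particular $A\ge1$.

On $[0,t_0]$ the function $\rho_-$ is convex, is at most $1$, and vanishes at $t_0$. Hence $a\le t_0/2$. Also $u\mapsto e^u\rho_-(t_0-u)/u$ is nondecreasing on $(0,t_0]$, so Chebyshev's integral inequality gives $\alpha/a\ge\int_0^{t_0}u^2\dd u\big/\int_0^{t_0}u\dd u=2t_0/3$. Therefore
\begin{equation}\label{eq:d}
\gamma\ge a(A+2t_0/3),\qquad d:=\gamma-a\ge\alpha\ge\tfrac43a^2 .
\end{equation}
By \eqref{eq:s} and \eqref{eq:d},
\[
\frac{\E\rho_+^2}{\gamma^2}\le\frac{e^{t_0}A}{(A+2t_0/3)^2}\le1,\qquad
\frac{\E\rho_+^3}{\gamma^3}\le\frac{3e^{2t_0}A^2}{2(A+2t_0/3)^3}\le\frac{e^2}{3}.
\]
Indeed, both middle expressions are log-convex in $t_0$, so it suffices to check $t_0=0$ and $t_0=1$. The first case is clear. In the second, the maxima over $A\ge1$ are $9e/25$ at $A=1$ and $e^2/3$ at $A=4/3$.

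Let $g(x)=x(x-\frac12)(x-1)$. Then $\E g(r)=\E r^3-1-1.5v$ and $g(r)=\frac12\rho+\frac32\rho^2+\rho^3$. Changing variables gives $\int_0^{t_0}g(r(t))\dd t=\int_0^1g(x)\kappa(x)\dd x$, where $\kappa$ is the derivative of the inverse of $r$, extended by zero below $r(0)$. The function $\kappa$ is nondecreasing, $g\ge0$ on $[0,\frac12]$, and $g(1-x)=-g(x)$. So this integral is at most $0$. Using $g(x)\le(1-x)/16$ on $[0,1]$ and $0\le e^{-t}-e^{-t_0}\le(t_0-t)e^{-t}$ on $[0,t_0]$, we obtain
\[
\E[g(r);\,T<t_0]\le\int_0^{t_0}g(r(t))(e^{-t}-e^{-t_0})\dd t\le\frac{\alpha}{16}\le\frac d{16}.
\]
Adding the contribution of $T\ge t_0$,
\[
\E g(r)\le\frac d{16}+\frac{\gamma-d}{2}+\frac32\gamma^2+\frac{e^2}3\gamma^3 .
\]
Finally, \eqref{eq:d} gives $d\ge\frac43(\gamma^2-2\gamma d)$, so $d\ge4\gamma^2/(3+8\gamma)\ge\gamma^2(13-8\gamma)/16$. Hence
\[
\E g(r)\le\frac\gamma2+\Big(\frac32-\frac{91}{256}\Big)\gamma^2+\Big(\frac{e^2}3+\frac7{32}\Big)\gamma^3,
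\]
which implies \eqref{eq:r3}.
\end{proof}

From now on $r$ is the profile of $Z$ and $v=\E r^2-1$. Put
\[
\delta=h(Z/L)=\gamma-\log L,\qquad \Delta=\E\big[r\,(1-r/L)^2\big]=2\Big(1-\frac{1+v}{L}\Big).
\]
The number $\delta$ is the excess entropy of $Z$ over the uniform distribution with the same variance. The next lemma shows that it is either large or at least a fixed multiple of $\Delta$.

\begin{lemma}\label{lem:deficit}
If $\gamma\ge0.11$, then $\delta\ge0.0236$. If $\gamma\le0.11$, then $\delta\ge0.92\Delta+0.007\gamma$.
\end{lemma}

\begin{proof}
Let $Q(x)=1+1.5x+1.65x^2+2.7x^3$ and $\delta_0(x)=x-\frac12\log Q(x)$. Lemma~\ref{lem:moments} gives $L^2\le Q(\gamma)$, so $\delta\ge\delta_0(\gamma)$. We have
\[
\delta_0'=\frac{N}{2Q},\qquad N(x)=0.5-0.3x-4.8x^2+5.4x^3 .
\]
Since $N(0)>0$, $N(0.8)=-0.0472$ and $N(1)>0$, the cubic $N$ has one root in each of $(-\infty,0)$, $(0,0.8)$ and $(0.8,1)$. So the minimum of $\delta_0$ on $[0.11,0.8]$ is attained at an endpoint. From $Q(0.11)=1.1885587$ and $Q(0.8)=4.6384$ we get $\delta_0(0.11)>0.0236$ and $\delta_0(0.8)>0.032$. On $[0.8,1]$ the function $N$ is increasing, so there $\delta_0'\ge-0.03$ and $\delta_0\ge0.026$. This proves the first claim.

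Now let $\gamma\le0.11$. On $[0,0.11]$ the function $N$ is positive and decreasing, so $\delta_0$ is concave there and $\delta_0(\gamma)\ge0.0236\gamma/0.11\ge0.214\gamma$. By $\Delta\le2\log(L/(1+v))$ and \eqref{eq:r3},
\[
\delta-0.92\Delta\ge\gamma-1.42\log(1+1.5v+\omega)+1.84\log(1+v),
\]
where $\omega=0.5\gamma+1.15\gamma^2+2.7\gamma^3\le0.073$. Put $V=(2\gamma+\gamma^2)/3\le0.078$. The right side is decreasing in $v\in[0,V]$, because $1.84(1+1.5v+\omega)<2.13(1+v)$ there. So by \eqref{eq:v},
\[
\delta-0.92\Delta\ge\delta_0(\gamma)-0.92\log\frac{Q(\gamma)}{(1+V)^2}.
\]
Expanding gives $(1+V)^2(1+0.225\gamma)-Q(\gamma)\ge\gamma(0.058-0.24\gamma-2.01\gamma^2)\ge0$. Hence $\delta-0.92\Delta\ge(0.214-0.92\cdot0.225)\gamma=0.007\gamma$.
\end{proof}

In turn, $\Delta$ controls how far $Z/L$ is from being uniform modulo $1$.

\begin{lemma}\label{lem:fourier}
Let $K_1=7/4$ and $K_m=3m$ for $m\ge2$. Then $|\E e^{2\pi imZ/L}|\le K_m\Delta$ for all $m\ge1$.
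\end{lemma}

\begin{proof}
Define
\[
k_m(y)=\frac{\sin(\pi my)}{\pi m}-(-1)^m\,\frac{y^3-y}{2}.
\]
By Lemma~\ref{lem:profile}, $\E e^{2\pi imZ/L}=L\,\E\sin(\pi mr/L)/(\pi m)$. This equals $L\,\E k_m(r/L)$, because $\E(r/L)^3=\E(r/L)$. So it suffices to show $|k_m(y)|\le K_m\,y(y-1)^2$ for $y\ge0$.

With $x=y-1$ we have
\[
|k_m(y)|=\big|d_m(x)+\tfrac12x^2(3+x)\big|,\qquad d_m(x)=x-\frac{\sin(\pi mx)}{\pi m}.
\]
The elementary bounds $0\le u-\sin u\le\min\{u^2/\pi,u^3/6\}$ for $u\ge0$ show that $d_m(x)$ has the sign of $x$ and that $|d_m(x)|\le x^2\min\{m,\pi^2m^2|x|/6\}$.

Let $m=1$. For $y\ge1$ the claim follows from $\min\{1,\pi^2x/6\}\le(1+5x)/4$. For $y\le1$ put $u=1-y$, so that $k_1(y)=\sin(\pi u)/\pi-uy(1-u/2)$. The bound above and Euler's product for the sine give $uy\le\sin(\pi u)/\pi\le uy(1+u)$. Thus $0\le k_1(y)\le\frac32yu^2$.

Let $m\ge2$. For $y\ge1$ we get $|k_m(y)|\le(m+\frac32)yx^2$. For $\frac12\le y\le1$ the two terms have opposite signs, so $|k_m(y)|\le mx^2\le2myx^2$. For $y\le\frac12$ the definition gives $|k_m(y)|\le\frac32y\le6yx^2$.
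\end{proof}

We can now treat high signal-to-noise ratios. We bound the output entropy by a cross entropy, either with a Gaussian density or, as in \cite{Zhang}, with the optimal output density of the uniform noise channel.

\begin{lemma}\label{lem:high}
If $\zeta\ge\zeta_0$, then $C(P,Z)\le c(\zeta)-10^{-3}\gamma$.
\end{lemma}

\begin{proof}
Let $\E X^2\le P$ and $\widetilde Y=(X+Z)/L$. Then $\E\widetilde Y^2\le(1+\zeta^2)/12$ and $I(X;X+Z)=h(\widetilde Y)-\delta$.

Suppose $\gamma\ge0.11$. The Gaussian maximum entropy bound and Lemma~\ref{lem:c} give $h(\widetilde Y)\le c(\zeta)+0.022$. By Lemma~\ref{lem:deficit}, $I(X;X+Z)\le c(\zeta)-0.0016$. This suffices because $\gamma\le1$.

Suppose $\gamma\le0.11$, and let $\lambda=\lambda_\zeta$. Since $e^{-\lambda y^2}/\Theta_\lambda(y)$ is a probability density, Gibbs' inequality gives $h(\widetilde Y)\le\lambda\E\widetilde Y^2+\E\log\Theta_\lambda(\widetilde Y)$. By independence and Lemma~\ref{lem:fourier}, $|\E\cos(2\pi m\widetilde Y)|\le K_m\Delta$. Also $\pi^2/\lambda\ge\pi\zeta_0>1.69$. So \eqref{eq:c} and \eqref{eq:fourier} give
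\[
h(\widetilde Y)\le c(\zeta)+\Delta\sum_{m\ge1}\frac{K_m}{m\sinh(1.69m)} .
\]
Since $\sinh(u+1.69)\ge e^{1.69}\sinh u$, the sum is at most
\[
\frac{1.75}{\sinh1.69}+\frac{3}{(1-e^{-1.69})\sinh3.38}<0.669+0.251=0.92 .
\]
Lemma~\ref{lem:deficit} now gives $I(X;X+Z)\le c(\zeta)-0.007\gamma$.
\end{proof}

We turn to low signal-to-noise ratios. Let $\eta(p)=-p\log p$. For measurable $\varphi:\R\to[0,1]$ put
\[
J(X;\varphi)=\int_\R\big[\eta(\E\varphi(y-X))-\E\,\eta(\varphi(y-X))\big]\dd y .
\]
By the log-sum inequality, the integrand is nonnegative and convex in $\varphi$. So $J$ of a mixture of functions is at most the corresponding average of the values of $J$. We have $J(X;f)=I(X;X+Z)$. Write $\one_w$ for the indicator of $(-w/2,w/2)$. Then $J(X;\one_w)/w$ is the mutual information across the channel with noise uniform on that interval.

For a square integrable random variable $W$, let
\[
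\cH(W)=\int_\R\eta(\Prob(W>y))\dd y .
\]
This is the cumulative residual entropy of Rao, Chen, Vemuri and Wang \cite{Rao}, taken over the whole line. If $F_W^{-1}$ is the quantile function of $W$, Fubini's theorem gives
\begin{equation}\label{eq:H}
\cH(W)=\int_0^1F_W^{-1}(u)\Big(\log\frac1{1-u}-1\Big)\dd u
=\int_0^1\Big(\frac1{1-u}\int_u^1F_W^{-1}\Big)\dd u-\E W .
\end{equation}
We recall some known consequences; see \cite{AZ,HuChen}. By the first formula, $\cH$ is translation invariant, positively homogeneous, and additive on nondecreasing functions of one random variable. The weight in that formula has mean $0$ and variance $1$, so $\cH(W)\le\sqrt{\Var W}$. The inner average in the second formula is the supremum of $\E[W\xi]$ over random variables $0\le\xi\le1/(1-u)$ with $\E\xi=1$. So $\cH$ is subadditive, for any joint law of the summands. Thus $\cH$ is convex and continuous on the space of square integrable random variables, and Jensen's inequality applies to it.

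For independent square integrable $X$ and $S$, define
\[
\cE(X,S)=\cH(S+X)+\cH(S-X)-2\cH(S),\qquad \cP(X)=\cH(X)+\cH(-X).
\]
If $S$ is constant, then $\cE(X,S)=\cP(X)$, which is the cumulative paired entropy of $X$; see \cite{KMD}. The next lemma relates these quantities to mutual information.

\begin{lemma}\label{lem:edge}
Let $X$ and $S$ be independent and square integrable, and let $w>0$.
\begin{enumerate}
\item\label{it:e1} $\cE(X,S)$ is nonnegative, and it is convex in the law of $S$.
\item\label{it:e2} If $\Var X\le\varepsilon^2\sigma^2$ with $0<\varepsilon\le1$, then $\cE(X,S)\le2\varepsilon\big(\sqrt{\sigma^2+\Var S}-\cH(S)\big)$.
\item\label{it:e3} $J(X;\one_w)\le\cP(X)$. If $0<S\le w/2$ almost surely and $\varphi_S(z)=\Prob(S>|z|)$, then
\[
J(X;\varphi_S)\le J(X;\one_w)+\cE(X,S)-\cP(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $G(y)=\Prob(S>y)$ we have $\cE(X,S)=J(X;G)+J(-X;G)$. This gives Item~\ref{it:e1}.

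Writing $S\pm X=\varepsilon(S\pm X/\varepsilon)+(1-\varepsilon)S$ and using convexity of $\cH$, we get $\cE(X,S)\le\varepsilon\,\cE(X/\varepsilon,S)$. Bounding $\cH(S\pm X/\varepsilon)$ by the standard deviation gives Item~\ref{it:e2}.

For Item~\ref{it:e3}, let $p_1(y)=\Prob(X-S\ge y)$ and $p_2(y)=\Prob(X+S\le y)$, so that $\E\varphi_S(y-X)=1-p_1(y)-p_2(y)$. We have $\int\eta(1-p_1)=\cH(S-X)$, $\int\eta(1-p_2)=\cH(S+X)$ and $\int\eta(\varphi_S)=2\cH(S)$. Therefore
\[
\cE(X,S)-J(X;\varphi_S)=\int_\R j(p_1(y),p_2(y))\dd y,\qquad
j(p_1,p_2)=\eta(1-p_1)+\eta(1-p_2)-\eta(1-p_1-p_2).
\]
Since $\eta$ is concave, $j$ is nondecreasing in each argument, and so $j\ge j(0,0)=0$. Replacing $S$ by the constant $w/2$ does not increase $p_1$ or $p_2$. Hence $\cE(X,S)-J(X;\varphi_S)\ge\cP(X)-J(X;\one_w)\ge0$.
\end{proof}

Convexity will reduce the problem to the following inequalities in one variable.

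\begin{lemma}\label{lem:trunc}
For $b\in(0,\infty)$,
\begin{align}
\sqrt{3M_b}&\le b-\frac{b^2}8+\frac{b^3}{128},\label{eq:t1}\\
\cH(W_b)&\ge1-\frac{b+b^2/4+b^3/36}{e^b-1},\label{eq:t2}\\
\sqrt{0.29M_b+\Var W_b}&\le\cH(W_b)+0.28\Big(1-\frac{\sqrt{3M_b}}{e^b-1}\Big).\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Lambert's continued fraction $y\coth y=1+y^2/(3+y^2/(5+\cdots))$, taken at $y=b/2$, gives
\begin{equation}\label{eq:lambert}
1-\frac b2+\frac{5b^2}{60+b^2}\le\frac b{e^b-1}\le1-\frac b2+\frac{b^2}{12}.
\end{equation}
By the lower bound, and because $3b^2-32b+116>0$,
\[
\frac{3M_b}{b^2}\le1-\frac b4+\frac{b^2(b+2)}{4(60+b^2)}\le1-\frac b4+\frac{3b^2}{128}.
\]
For $b\le4$ this is at most $1-b/4+b^2/32-b^3/512\le(1-b/8+b^2/128)^2$. For $b\ge4$ the right side of \eqref{eq:t1}, which is increasing, is at least $2.5>\sqrt6\ge\sqrt{3M_b}$. This proves \eqref{eq:t1}.

The second formula in \eqref{eq:H} expresses $\cH(W_b)$ as the expected mean residual life \cite{AZ}. Here $\E[W_b-x\mid W_b>x]=m_{b-x}$, and $b-W_b$ has density $e^u/(e^b-1)$ on $[0,b]$. So
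\[
\cH(W_b)=1-\frac1{e^b-1}\int_0^b\frac{ue^u}{e^u-1}\dd u .
\]
By \eqref{eq:lambert} the integrand is at most $1+u/2+u^2/12$, which gives \eqref{eq:t2}.

Let $R=e^b-1-b-b^2/2\ge b^3/6$. Then $(e^b-1)M_b=2R$ and
\[
(e^b-1)^2\Var W_b=(e^b-1)^2-b^2e^b=R^2+2bR-b^4/4 .
\]
Multiply \eqref{eq:t3} by $e^b-1$. The square of the left side becomes
\[
1.58R^2+(2.58b+0.29b^2)R-0.25b^4 .
\]
By \eqref{eq:t1} and \eqref{eq:t2}, the right side becomes at least $1.28R+0.425b^2-0.03b^3$, which is positive. The difference of the two squares is
\[
0.0584R^2-(2.58b-0.798b^2+0.0768b^3)R+0.430625b^4-0.0255b^5+0.0009b^6 .
\]
We claim that its Taylor coefficients are all nonnegative. Those below order $4$ vanish. Those of $b^4$, $b^5$ and $b^6$ are $0.000625$, $0$ and $0.0584/36-0.00015>0$. For $k=n+7$ with $n\ge0$, the coefficient of $b^k/k!$ in $R^2$ is $\sum_{i=3}^{k-3}\binom ki\ge(k-5)\binom k3$. So the coefficient of $b^k/(k-1)!$ in the difference is at least
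\[
\frac{0.0584}{6}(n+2)(n+5)(n+6)-(0.096+0.0468n+0.0768n^2).
\]
The first term is at least $0.58+0.5n+0.12n^2$. This proves the claim, and \eqref{eq:t3} follows.
\end{proof}

The capacity $c(\zeta)$ lies exponentially close to $\pi\zeta/6$, but below it. Hence no bound linear in $\zeta$ can suffice when $Z$ is very close to uniform. The next proof therefore keeps part of the information as that of a uniform noise channel, and bounds only the remainder linearly.

\begin{lemma}\label{lem:low}
If $\zeta\le\zeta_0$, then $C(P,Z)\le c(\zeta)-10^{-3}\gamma\zeta$.
\end{lemma}

\begin{proof}
Let $\E X^2\le P=\zeta^2L^2/12$. All auxiliary variables below are independent of $X$. Write $r=\int r_b\,\mu(\mathrm db)$ as in Lemma~\ref{lem:profile}, and put
\[
b'=b\wedge8,\qquad L_b=(\E r_b^3)^{1/2},\qquad \bar L=\int L_b\,\mu(\mathrm db),\qquad
\theta=\int\big(1-e^{-b'}L_b\big)\,\mu(\mathrm db).
\]
The map $r\mapsto\|r(T)\|_3^{3/2}$ is convex, so $\bar L\ge L\ge1$. By \eqref{eq:rb}, $L_b=\sqrt{3M_b}/q_b$ for $b>0$. For $0<b\le8$, \eqref{eq:t1} gives $\sqrt{3M_b}\le b$, and hence $1-e^{-b}L_b\ge m_b$. For $b>8$ we have $e^{-8}L_b\le\sqrt6/(e^8-1)<0.001$. Therefore
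\begin{equation}\label{eq:theta}
0.999\gamma\le\theta\le1 .
\end{equation}

\emph{Step 1: separating the two sides of the density.}
Let $S=r(W_8)/2$, so that $0<S\le r(8)/2$. Splitting the layer cake formula at $T=8$ gives $f=q_8\varphi_S+\E[\one_{r(T)};\,T>8]$ almost everywhere. Convexity of $J$ and Item~\ref{it:e3} of Lemma~\ref{lem:edge} yield
\begin{equation}\label{eq:step1}
I(X;X+Z)\le\bar J+q_8\big(\cE(X,S)-\cP(X)\big),\qquad
\bar J:=\int_0^\infty J(X;\one_{r(t\vee8)})e^{-t}\dd t\le\cP(X).
\end{equation}

\emph{Step 2: reduction to truncated exponentials.}
Put $X_b=(L_b/\bar L)X$ and $S_b=r_b(W_8)/2$, with the same $W_8$ as in $S$. Then $S\pm X=\int(S_b\pm X_b)\,\mu(\mathrm db)$. The $S_b$ are nondecreasing functions of $W_8$, so $\cH(S)=\int\cH(S_b)\,\mu(\mathrm db)$. Also $\cP(X_b)=(L_b/\bar L)\cP(X)$. Jensen's inequality for $\cH$ now gives
\[
\cE(X,S)-\cP(X)\le\int\big(\cE(X_b,S_b)-\cP(X_b)\big)\,\mu(\mathrm db).
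\]
The integrand vanishes at $b=0$. For $b>0$, the law of $S_b$ is a mixture of the law of $W_{b'}/(2q_b)$, with weight $q_{b'}/q_8$, and a point mass. By Item~\ref{it:e1} of Lemma~\ref{lem:edge}, homogeneity, and $q_{b'}\le q_b$,
\[
q_8\big(\cE(X_b,S_b)-\cP(X_b)\big)\le\tfrac12\cE(2q_bX_b,W_{b'})-q_{b'}\cP(X_b).
\]
Since $\bar L\ge L$, we have $\Var(2q_bX_b)\le q_b^2L_b^2\zeta^2/3=\zeta^2M_b$. Item~\ref{it:e2} of Lemma~\ref{lem:edge} with $\varepsilon=\zeta/\zeta_0$ gives
\[
\tfrac12\cE(2q_bX_b,W_{b'})\le\frac\zeta{\zeta_0}\Big(\sqrt{0.29M_b+\Var W_{b'}}-\cH(W_{b'})\Big)\le\frac{0.28\,\zeta}{\zeta_0}\big(1-e^{-b'}L_b\big).
\]
For $b\le8$ the last inequality is \eqref{eq:t3}. For $b>8$ we use $M_b\le2$, $\Var W_8\le1$, and $\cH(W_8)\ge0.987$ from \eqref{eq:t2}. The middle bracket is then at most $\sqrt{1.58}-0.987<0.28\cdot0.999$.

Put $\beta=(1-\theta)/\bar L\in[0,1]$. Then $\int q_{b'}\cP(X_b)\,\mu(\mathrm db)=(1-\beta)\cP(X)$. Since $0.28/\zeta_0<0.52$, integrating over $b$ and using both inequalities in \eqref{eq:step1} gives
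\begin{equation}\label{eq:step2}
I(X;X+Z)\le\bar J-(1-\beta)\cP(X)+0.52\,\theta\zeta\le\beta\bar J+0.52\,\theta\zeta .
\end{equation}

\emph{Step 3: the uniform part.}
By Zhang's theorem, $J(X;\one_w)\le\Psi(w):=w\,c(\zeta L/w)$. We have $\Psi'(w)=c(x)-xc'(x)$ at $x=\zeta L/w$. So by Lemma~\ref{lem:c}, $\Psi$ is nondecreasing and $\Psi'(w)\le2\cdot10^{-4}\zeta$ for $w\ge L$. As $L\ge1$, it follows that
\[
\Psi(w)\le L\,c(\zeta)+2\cdot10^{-4}\zeta\,(w-1)\qquad\text{for all }w\ge1 .
\]
Now $r(T\vee8)\ge r(1)\ge1$, and $\E r(T\vee8)\le r(9)$ by Jensen's inequality. We claim that $r(9)\le1+10\gamma$. For $b\le9$ we have $r_b(9)-1=b-m_b$. This is at most $10m_b$, because $e^b-1\ge b+b^2/2$ gives $m_b\ge b/(b+2)$. For $b>9$ we have $r_b(9)\le r_9(9)\le1+10m_b$. Integrating against $\mu$ proves the claim. Hence $\bar J\le L\,c(\zeta)+0.002\gamma\zeta$.

Insert this in \eqref{eq:step2} and use $\beta L\le1-\theta$ and $\beta\le1$:
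\[
I(X;X+Z)\le c(\zeta)-\theta\big(c(\zeta)-0.52\zeta\big)+0.002\gamma\zeta .
\]
By Lemma~\ref{lem:c}, $c(\zeta)-0.52\zeta\ge0.0035\zeta$. Together with \eqref{eq:theta}, this shows that the right side is at most $c(\zeta)-10^{-3}\gamma\zeta$.
\end{proof}

It remains to combine the two regimes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~\ref{it:stab} follows from Lemmas~\ref{lem:high} and \ref{lem:low}. If $Z$ is not uniform, then $\gamma>0$ by Lemma~\ref{lem:profile}, so $C(P,Z)<c(\zeta)$. If $Z$ is uniform, then $C(P,Z)=c(\zeta)$ by Zhang's theorem. This proves Item~\ref{it:max}.

The formula in Item~\ref{it:form} is \eqref{eq:min} with the first expression for $\Phi$ in Lemma~\ref{lem:c}. Taking $u=\pi/\zeta$ in \eqref{eq:min}, and then $u=6/(1+\zeta^2)$ with the second expression, gives
\[
c(\zeta)\le\frac\pi6\zeta-D\Big(\frac\pi\zeta\Big),\qquad
c(\zeta)\le\frac12\log\frac{\pi e(1+\zeta^2)}6-D\Big(\frac{\pi^2(1+\zeta^2)}6\Big).
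\]
These imply the two strict inequalities. As $\zeta\downarrow0$ we have $\lambda_\zeta\to\infty$, and \eqref{eq:lambda} gives $\pi/\zeta=\lambda_\zeta+O(\lambda_\zeta^3e^{-2\lambda_\zeta})=\lambda_\zeta+o(1)$. Since $D(\lambda)\sim e^{-2\lambda}$ as $\lambda\to\infty$, the first bound above and \eqref{eq:clow} give the stated expansion. In particular $c(\zeta)/\zeta\to\pi/6$, so uniform noise shows that the constant $\pi/6$ is optimal.
\end{proof}

\end{document}
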